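\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cK}{\mathcal K}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\cX}{\mathcal X}
\newcommand{\LG}{\mathcal L^G}
\newcommand{\Fix}{\mathrm{Fix}}
\newcommand{\sect}[1]{\par\bigskip\noindent{\bf #1}\par\medskip}
\newcommand{\st}[1]{\par\medskip\noindent{\bf #1:}}
\newcommand{\pf}{\par\noindent{\bf Proof:} }
\newcommand{\ep}{\hfill$\Box$\par\medskip}
\begin{document}
\title{Fixed point algebras and crossed products for locally compact quantum groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We extend Ng's Morita equivalence between fixed point algebras and crossed products from compact quantum groups to all second countable locally compact quantum groups. A coaction on a separable $C^*$-algebra is integrable and has a surjective Galois map if and only if its stabilisation has a generalized fixed point algebra that is Morita equivalent, through Rieffel's bimodule, to the whole reduced crossed product. We also determine when the canonical fixed point algebra has this property. As an application we treat restrictions to closed quantum subgroups, and we prove that a Woronowicz-closed subgroup with coamenable dual is Vaes-closed.
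\end{abstract}

\sect{0. Introduction}

A coaction $\epsilon$ of a quantum group $S$ on a $C^*$-algebra $B$ is called effective if $\epsilon(B)(B\otimes1)$ spans a dense subspace of $B\otimes S$. For compact quantum groups, Ng [20, 2.13] showed that the fixed point algebra of an effective coaction is Morita equivalent to the reduced crossed product. De Commer and Yamashita [9] proved that this condition, which is also Ellwood's [10], is necessary as well for the canonical bimodule to be an equivalence.

Without compactness one has to use generalized fixed point algebras. These were developed by Rieffel [22, 23], Exel [11] and Meyer [17] for groups, and by Buss [3] for locally compact quantum groups. In that theory the existence of a generalized fixed point algebra is one hypothesis, and its Morita equivalence with the whole crossed product (saturatedness) is another. An integrable action need not have any such algebra [17]. Even the translation coaction of a quantum group on itself is saturated only when the quantum group is regular [3].

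We show that, after tensoring $B$ with the compact operators, both hypotheses follow from a density condition of Ng's type. We call $\epsilon$ {\it Galois} if it is integrable and the elements $\epsilon(x)(b\otimes1)$, with $x$ square-integrable, are total in $B\otimes L^2(G)$. For compact $G$ this is the same as being effective. Our main theorem (Theorem 2.5) says that a separable coaction is Galois if and only if its stabilisation has a saturated generalized fixed point algebra. No regularity or amenability is assumed. The theorem is a case of Theorem 2.4, which finds, for any coaction, all the ideals of the crossed product that arise from generalized fixed point algebras of the stabilisation. The tools are collected in Section 1.

One would like to keep Ng's hypothesis and to avoid the stabilisation. Examples 2.6 show that neither is possible, even for classical groups. In Section 3 we give the exact condition under which the canonical fixed point algebra of $B$ itself works (Theorem 3.4). That section recovers the Morita equivalence theorems of [20] and [9] without countability assumptions.

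In Section 4 we apply the main theorem to closed quantum subgroups. For the translation coaction of a subgroup, being effective means being closed in the sense of Woronowicz. We prove that this implies closedness in the sense of Vaes whenever the dual of the subgroup is coamenable (Theorem 4.3). So Ng's original hypothesis does suffice in that case. This is a partial answer to a question of Daws, Kasprzak, Skalski and So{\l}tan [7].

\sect{1. Equivariant operators}

We write $[X]$ for the closed linear span of $X$, $\cK$ for the compact operators on $\ell^2$, and $E^\infty$ for $E\otimes\ell^2$. Inner products are linear in the second variable, and $\omega_{\eta,\zeta}=\langle\eta,\cdot\,\zeta\rangle$. A bounded net of adjointable operators converges strictly if it and its adjoint converge pointwise.

Let $G$ be a locally compact quantum group [15]. We denote by $(M,\Delta)$ its von Neumann algebra, by $S$ its reduced $C^*$-algebra, and by $(H,\Lambda)$ the GNS construction of its left Haar weight $\varphi$. Hats denote the dual objects. The multiplicative unitary $W\in M(S\otimes\hat S)$ satisfies $\Delta(x)=W^*(1\otimes x)W$ and $(\Delta\otimes\id)W=W_{13}W_{23}$. Put $\hat S^c=\hat J\hat S\hat J\subseteq\hat M'$. We need three standard facts from [15].

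\begin{itemize}
\item[(F1)] $\Lambda((\omega\otimes\id)\Delta(y))=(\omega\otimes\id)(W^*)\Lambda(y)$ for $y\in\cN_\varphi$ and $\omega\in M_*$.
\item[(F2)] Let $H_0$ consist of the vectors $\eta=\hat J\hat\Lambda(y)$ with $y\in\hat S\cap\cN_{\hat\varphi}$, and put $r_\eta=\hat Jy^*\hat J$. Then $H_0$ is dense in $H$, the $r_\eta$ are dense in $\hat S^c$, and $\Lambda((\id\otimes\omega_{\eta,\zeta})(W^*))=r_\eta\zeta$ for all $\zeta\in H$. (This is Pontryagin duality, since $\omega_{\eta,\zeta}(z^*)=\langle\hat\Lambda(z),r_\eta\zeta\rangle$ for $z\in\cN_{\hat\varphi}$.)
\item[(F3)] The $\omega\in M_*$ that agree on $\cN_\varphi$ with $\langle\eta,\Lambda(\cdot)\rangle$ for some $\eta\in H$ are dense in $M_*$.
\end{itemize}

A coaction is an injective non-degenerate $*$-homomorphism $\epsilon:B\to M(B\otimes S)$ such that $(\epsilon\otimes\id)\epsilon=(\id\otimes\Delta)\epsilon$ and $[\epsilon(B)(1\otimes S)]=B\otimes S$. We call it {\it separable} if $B$ and $H$ are separable. Throughout, we write
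\[L=B\otimes H,\qquad A=B\rtimes_rG=[\epsilon(B)(1\otimes\hat S^c)]\subseteq\cL(L).\]

Let $U$ and $U'$ be unitary corepresentations on Hilbert spaces $K$ and $K'$. An operator $T\in\cL(B\otimes K,B\otimes K')$ is {\it equivariant} if
\[(\epsilon\otimes\id)(T)=U'^{\,*}_{23}\,T_{13}\,U_{23}.\]
The modules $B$ and $B^\infty$ carry the trivial corepresentation, while $L$ and $L^\infty$ carry $W$ and its amplification. The spaces $\LG(\cdot,\cdot)$ of equivariant operators are closed under products, adjoints and bounded strict limits. We have $M(A)\subseteq\LG(L)$, and $\LG(B^\infty)$ is the algebra of fixed points in $M(B\otimes\cK)$. Put $\cX=\LG(B,L)$.

\st{Definition 1.1} An element $x\in M(B)$ is {\it square-integrable} if there is $\Gamma(x)\in\cL(B,L)$ such that, for all $f\in B^*$, we have $(f\otimes\id)\epsilon(x)\in\cN_\varphi$ and
\[\Lambda((f\otimes\id)\epsilon(x))=(f\otimes\id)\Gamma(x).\]
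Let $\cN$ be the set of square-integrable elements of $B$. The coaction is {\it integrable} if $\cN$ is dense in $B$. We put $L_\epsilon=[\Gamma(\cN)B]\subseteq L$.
\medskip

Thus $\Gamma(x)=(\id\otimes\Lambda)\epsilon(x)$ in the notation of [16] and [3], and $L_\epsilon$ is the closed range of the Galois map $x\otimes b\mapsto\epsilon(x)(b\otimes1)$. By [16], the square-integrable elements form a left ideal, $\Gamma(bx)=\epsilon(b)\Gamma(x)$, and $\Gamma(x)^*\Gamma(y)=(\id\otimes\varphi)\epsilon(x^*y)$. The first lemma is essentially contained in [4] and [3].

\st{Lemma 1.2} (a) $[A\cX]\subseteq[\Gamma(\cN)]\subseteq\cX$. Hence $L_\epsilon=[\cX B]$.

\noindent(b) $\epsilon$ is integrable if and only if $[\cX^*L]=B$.
\pf (a) Let $x\in\cN$. By (F1), $(\epsilon\otimes\id)\Gamma(x)$ and $W_{23}^*\Gamma(x)_{13}$ have the same slices by $f\otimes\omega\otimes\id$. So $\Gamma(x)\in\cX$.

Now let $T\in\cX$, $\eta\in H_0$ and $x=(1\otimes\eta^*)T\in M(B)$. By equivariance, $(f\otimes\id)\epsilon(x)=(\id\otimes\omega_{\eta,\zeta})(W^*)$ with $\zeta=(f\otimes\id)T$. By (F2), $x$ is square-integrable and $\Gamma(x)=(1\otimes r_\eta)T$. Thus $bx\in\cN$ and $\Gamma(bx)=\epsilon(b)(1\otimes r_\eta)T$ for $b\in B$. This gives the first inclusion. The formula for $L_\epsilon$ follows because $A$ acts non-degenerately on $L$.

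(b) In the notation above, $T^*(b\otimes\eta)=(b^*x)^*\in\cN^*$. So $[\cX^*L]=B$ implies integrability. Conversely, for $y\in\cN$ and $\omega,\eta$ as in (F3), we have $\Gamma(y)^*(b\otimes\eta)=((\id\otimes\omega)\epsilon(y))^*b$. These elements are total in $B$ when $\cN$ is dense.\ep

\st{Lemma 1.3} The unit ball of $A$ is strictly dense in the unit ball of $\LG(L)$. In particular, $[IL]$ is invariant under $\LG(L)$ for every closed ideal $I$ of $A$.
\pf Let $B$ act in its universal representation. Then $\beta=\id\otimes\Delta$ restricts to an action on $N=\epsilon(B)''$. The von Neumann crossed product of $\beta$ is $((\epsilon\otimes\id)A)''$. By biduality [24, 2.6 and 2.7], it equals
\[\{x\in N\bar\otimes B(H):(\beta\otimes\id)(x)=W_{34}^*x_{124}W_{34}\}.\]
If $R\in\LG(L)$, then $(\epsilon\otimes\id)R$ lies in this set. Since $\epsilon\otimes\id$ is given on $\LG(L)$ by $R\mapsto W_{23}^*R_{13}W_{23}$, we get $R\in A''$.

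The strictly continuous functionals on $\cL(L)=M(B\otimes\cK(H))$ are those in $(B\otimes\cK(H))^*$, and they are all normal in our representation. The theorems of Kaplansky and Hahn--Banach now give the result.\ep

The next lemma is a two-sided form of the argument that Mingo and Phillips [19] gave for Kasparov's stabilisation theorem. The one-sided equivariant version is in [4].

\st{Lemma 1.4} If $\epsilon$ is separable and integrable, there is $T\in\LG(L^\infty,B^\infty)$ with $[TL^\infty]=B^\infty$ and $[T^*B^\infty]=L_\epsilon^\infty$.
\pf Let $\mathcal Z$ be the norm closure of the finite matrices with entries in $\cX^*$. Every $T\in\mathcal Z$ satisfies $T^*B^\infty\subseteq L_\epsilon^\infty$. For $\xi\in B^\infty$ and $\delta>0$, the set of $T\in\mathcal Z$ with $\mathrm{dist}(\xi,TL^\infty)<\delta$ is open. We claim that it is dense.

By Lemma 1.2(b), $\xi$ is at distance less than $\delta$ from a finite sum $\xi'=\sum_ky_k\zeta_k\otimes e_{i_k}$ with $y_k\in\cX^*$ and $\zeta_k\in L$. Given a finite matrix $T_0$, choose distinct columns $j_k$ in which $T_0$ vanishes. For every $t>0$, the operator $T_0+t\sum_ky_k\otimes e_{i_kj_k}$ maps $t^{-1}\sum_k\zeta_k\otimes e_{j_k}$ to $\xi'$. This proves the claim.

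Using rows and $L_\epsilon=[\cX B]$, we see in the same way that the condition $\mathrm{dist}(\zeta,T^*B^\infty)<\delta$ is open and dense for each $\zeta\in L_\epsilon^\infty$. Both modules are separable, so Baire's theorem applies.\ep

\sect{2. Morita equivalences for Galois coactions}

\st{Definition 2.1} The coaction $\epsilon$ is {\it effective} if $[\epsilon(B)(B\otimes1)]=B\otimes S$. It is {\it Galois} if it is integrable and $L_\epsilon=L$.
\medskip

The second name is borrowed from the analogous notion for von Neumann algebras [8].

\st{Proposition 2.2} (a) Galois coactions are effective.

\noindent(b) If $G$ is compact, effective coactions are Galois.

\noindent(c) If there is a non-degenerate $*$-homomorphism $j:S\to M(B)$ with $\epsilon j=(j\otimes\id)\Delta$, then $\epsilon$ is Galois. This covers $\Delta$ and all dual coactions.
\pf (a) By Lemma 1.2(b), the elements $b(1\otimes\eta^*)T$, with $b\in B$, $\eta\in H$ and $T\in\cX$, are total in $B$. For $c\in B$,
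\[\epsilon(b(1\otimes\eta^*)T)(c\otimes1)=\epsilon(b)(1\otimes1\otimes\eta^*)W_{23}^*(Tc)_{13}.\]
The vectors $Tc$ are total in $L$, and the slices of $W^*$ are dense in $S$. Hence $[\epsilon(B)(B\otimes1)]=[\epsilon(B)(B\otimes S)]=B\otimes S$.

(b) Here $\cN=B$ and $\Gamma(x)b=\epsilon(x)(b\otimes1)(1\otimes\Lambda(1))$.

(c) The unitary $w=(j\otimes\id)(W^*)$ satisfies $(\epsilon\otimes\id)w=W_{23}^*w_{13}$. So $w(1\otimes\eta)\in\cX$ for all $\eta\in H$, and Lemma 1.2 applies.\ep

\st{Definition 2.3} Let $E$ be $B$, $B^\infty$ or $L$. A {\it Rieffel module} on $E$ is a closed subspace $\cF\subseteq\LG(L,E)$ such that
\[\cF A\subseteq\cF,\qquad\cF^*\cF\subseteq A,\qquad[\cF L]=E.\]
Its {\it generalized fixed point algebra} is $\Fix(\cF)=[\cF\cF^*]\subseteq\LG(E)$, and its {\it ideal} is $[\cF^*\cF]\subseteq A$. It is {\it saturated} if this ideal is $A$.
\medskip

These are the essential concrete Hilbert modules of [17] and [3]. It is shown there that they correspond to dense relatively continuous subspaces of $E$, and that $\Fix(\cF)$ is spanned by averages over $G$ of compact operators on $E$. Clearly $\cF$ is an imprimitivity bimodule between $\Fix(\cF)$ and its ideal. A Rieffel module $\cF$ on $B$ or $B^\infty$ gives a Rieffel module $\cF^\infty$ on $B^\infty\cong(B^\infty)^\infty$ with the same ideal.

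\st{Theorem 2.4} Let $\epsilon$ be a separable coaction and let $I$ be a closed ideal of $A$.

\noindent(a) $I$ is the ideal of a Rieffel module $\cF$ on $B^\infty$ if and only if $\epsilon$ is integrable and $[IL]=L_\epsilon$. In this case one can take $\cF\cong I^\infty$, so that $\Fix(\cF)\cong I\otimes\cK$.

\noindent(b) If $\cF_1$ and $\cF_2$ are separable Rieffel modules on $B^\infty$ with ideal $I$, then $\cF_2^\infty=w\cF_1^\infty$ for some equivariant unitary $w$.
\pf (a) Suppose that $\cF$ exists. The components of its elements lie in $\cX^*$. By Lemma 1.2, $\epsilon$ is integrable and $[IL]=[\cF^*B^\infty]\subseteq L_\epsilon$. Let $T\in\cX$, and regard it as an operator on $B^\infty$ that vanishes off the first summand. Since $\cF=[\cF I]$ and $T\cF\subseteq\LG(L)$, Lemma 1.3 gives
\[TB\subseteq[T\cF IL]\subseteq[IL].\]
Hence $L_\epsilon=[IL]$.

Conversely, suppose that $\epsilon$ is integrable and $[IL]=L_\epsilon$. Take $T$ as in Lemma 1.4. Then $[\,|T|L^\infty]=L_\epsilon^\infty$, so $|T|\zeta\mapsto T\zeta$ defines a unitary $u:L_\epsilon^\infty\to B^\infty$. The contractions $u_n=T(T^*T+1/n)^{-1/2}$ are equivariant. By functional calculus, $u_n|T|\to T$ and $u_n^*T\to|T|$ in norm. Thus $u_n\to u$ pointwise on $L_\epsilon^\infty$, and $u_n^*\to u^{-1}$ pointwise on $B^\infty$.

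An element $a$ of the Hilbert module $I^\infty$ is a column in $\LG(L,L^\infty)$ with range in $L_\epsilon^\infty$. So $ua$ is the strict limit of $u_na$, and it belongs to $\LG(L,B^\infty)$. We have $(ua)^*(ua')=a^*a'$ and $[uI^\infty L]=uL_\epsilon^\infty=B^\infty$. Therefore $\cF=uI^\infty$ is as required.

(b) Both $\cF_i$ are full countably generated Hilbert modules over the separable algebra $I$. Hence both $\cF_i^\infty$ are isomorphic to $I^\infty$ (see [2] and [19]). Let $\theta:\cF_1^\infty\to\cF_2^\infty$ be an isomorphism. Then $w(x\zeta)=\theta(x)\zeta$, for $x\in\cF_1^\infty$ and $\zeta\in L$, defines a unitary with $wx=\theta(x)$. The operators $wxy^*=\theta(x)y^*$ are equivariant. An approximate unit of $\Fix(\cF_1^\infty)$ tends strictly to $1$, so $w$ is equivariant too.\ep

The case $I=A$ is our main theorem.

\st{Theorem 2.5} For a separable coaction $\epsilon$ of a locally compact quantum group on $B$, the following are equivalent.

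\noindent(a) $\epsilon$ is Galois.

\noindent(b) There is a saturated Rieffel module on $B^\infty$.

\noindent(c) There is an equivariant unitary from $L^\infty$ onto $B^\infty$.

\noindent When they hold, $B\otimes\cK$ has a generalized fixed point algebra that is Morita equivalent to $B\rtimes_rG$. The separable saturated ones are unique up to stabilisation and conjugation by an invariant unitary.
\pf By Theorem 2.4, (a) and (b) are equivalent and the last statement holds. Under (a), the unitary $u$ in the proof of that theorem is the strict limit of the $u_n$, which gives (c). If $u$ is as in (c), then $uA^\infty$ is a saturated Rieffel module.\ep

For regular $G$, condition (c) and the duality theorem of [1] identify $B\otimes\cK$ with the stabilised double crossed product. So the theorem is a $C^*$-analogue of the description of dominant actions as dual actions in [5].

We now show that the theorem fails if ``Galois'' is replaced by ``effective and integrable'', or if $B^\infty$ is replaced by $B$.

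\st{Examples 2.6} Let $G$ be a second countable locally compact group with regular representation $\lambda$. Let $u$ be a unitary representation on a separable Hilbert space $K\ne0$, and let $G$ act on $B=\cK(K)$ by $\mathrm{Ad}\,u$. Then $A\cong\cK(K)\otimes C_r^*(G)$. The space $\cX$ consists of the intertwiners from $u$ to $u\otimes\lambda$, which is a multiple of $\lambda$.

By Lemma 1.2, the action is integrable if and only if $u$ is contained in a multiple of $\lambda$. It is Galois if and only if $u$ is quasi-equivalent to $\lambda$. Since
\[u_t|\xi\rangle\langle\eta|u_t^*\,|\xi'\rangle\langle\eta'|=\langle u_t\eta,\xi'\rangle\,u_t|\xi\rangle\langle\eta'|,\]
it is effective if and only if the coefficients of $u$ span a dense subspace of $C_0(G)$.

(a) Let $G=\mathbb Z$ act by multiplication on $K=L^2(\Omega)$, where $\Omega\subseteq\mathbb T$ is open and dense but not of full measure. The action is integrable and not Galois. It is effective, because no non-zero element of $\ell^1(\mathbb Z)$ has a Fourier transform that vanishes on $\Omega$. By Theorem 2.5, the ideal of any Rieffel module on $B$ or $B^\infty$ is proper, so its spectrum is a proper open subset of $\mathbb T$. Hence no generalized fixed point algebra is Morita equivalent to $A$, even abstractly.

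(b) Let $G=\mathbb R\rtimes\mathbb R^\times$. Its regular representation is a multiple of one irreducible representation $u$, and the corresponding action is Galois. The fixed points in $M(B\otimes M_n)$ form the algebra $M_n$, whereas $A$ has infinite spectrum. So no subalgebra of these fixed points is Morita equivalent to $A$, for any finite $n$.

\sect{3. The canonical fixed point algebra}

For $E$ as in Definition 2.3, put $\cF_E=[\LG(L,E)A]$ and $\Fix(E)=[\cF_E\cF_E^*]$. These involve no choice, and they contain every Rieffel module and every generalized fixed point algebra on $E$. Rieffel [23] and Exel [11] found that such maximal constructions can be too large. In this section we decide when $\cF_B$ is a saturated Rieffel module.

\st{Definition 3.1} The coaction $\epsilon$ is {\it tame} if every bounded net in $A$ that tends strictly to $0$ in $\cL(L)$ tends strictly to $0$ in $M(A)$.
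\medskip

The same then holds for bounded nets $R_i$ in $M(A)$: apply the definition to $R_ia$ and $aR_i$, and use $A=[AA]$.

\st{Proposition 3.2} Let $\epsilon$ be tame (not necessarily separable).

\noindent(a) $\LG(L)=M(A)$.

\noindent(b) Every Rieffel module on $E$ equals $\cF_E$.

\noindent(c) If $\epsilon$ is Galois, then $\cF_B$ and $\cF_{B^\infty}$ are saturated Rieffel modules.
\pf (a) By Lemma 1.3, each $R\in\LG(L)$ is the strict limit of a bounded net $a_i$ in $A$. By tameness, $a_ia$ and $aa_i$ are norm Cauchy for $a\in A$. So $Ra,aR\in A$.

(b) Let $\cF$ be a Rieffel module on $E$, and let $e_i$ be an approximate unit of $\Fix(\cF)$. For $T\in\LG(L,E)$, the net $T^*(1-e_i)^2T$ lies in $M(A)$ and tends strictly to $0$ in $\cL(L)$. Hence $e_iTa\to Ta$ in norm for $a\in A$. By (a), $e_iTa\in[\cF\cF^*TA]\subseteq\cF$. Thus $\cF_E\subseteq\cF$.

(c) Let $E$ be $B$ or $B^\infty$. By (a) and Lemma 1.2, $\cF_E$ is a Rieffel module, and its ideal $I$ satisfies $[IL]=[\cF_E^*E]=L_\epsilon=L$. An approximate unit of $I$ therefore tends strictly to $1$ in $\cL(L)$, and hence in $M(A)$. So $I=A$.\ep

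\st{Proposition 3.3} For a separable coaction, the following are equivalent.

\noindent(a) $\epsilon$ is tame.

\noindent(b) $A$ is the only Rieffel module on $L$.

\noindent(c) $\LG(L)=M(A)$.

\noindent(d) $a^*\LG(L)a$ is norm separable for every $a\in A$.
\pf Proposition 3.2 shows that (a) implies (b). If $v\in\LG(L)$ is unitary, then $vA$ is a Rieffel module on $L$. So (b) implies (c), which clearly implies (d).

Suppose that $\epsilon$ is not tame. Since $L$ is separable, there are contractions $a_n\in A$ that tend pointwise to $0$, an element $a\in A$, unit vectors $\xi_n\in L$ and $\delta>0$ with $\|a_na\xi_n\|>\delta$. The operators $c_n=(1-a_n^*a_n)^{1/2}$ tend pointwise to $1$. Let $(\zeta_k)$ be a dense sequence in $L$. Passing to a subsequence, we may assume that $\|(1-c_m)\zeta\|\le2^{-m}\delta$ whenever $\zeta$ is one of
\[a\xi_n,\qquad\zeta_k,\qquad c_{m-1}\cdots c_{n+1}c_n\zeta_k\qquad(k,n<m).\]
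Then the strict limits $P_n=\lim_mc_{n+1}\cdots c_m$ exist in $\LG(L)$, and
\[\|(1-P_n)\zeta\|\le\sum_{m>n}\|(1-c_m)\zeta\|\qquad(\zeta\in L).\]
Hence $P_n\to1$ pointwise and $\|a_nP_na\xi_n\|>\delta/2$.

Since $P_{n-1}=c_nP_n$, the positive operators $y_n=P_n^*a_n^*a_nP_n$ satisfy $y_n=P_n^*P_n-P_{n-1}^*P_{n-1}$. So for every $J\subseteq\mathbb N$, the series $y_J=\sum_{n\in J}y_n$ converges strictly to a contraction in $\LG(L)$. If $J\subsetneq J'$, then $\|a^*(y_{J'}-y_J)a\|\ge\delta^2/4$. As $\mathbb N$ has an uncountable chain of subsets, (d) fails.\ep

\st{Theorem 3.4} For a separable coaction, the following are equivalent.

\noindent(a) $\epsilon$ is Galois and tame.

\noindent(b) $\cF_B$ is a saturated Rieffel module, so that it is a Morita equivalence between $\Fix(B)$ and $B\rtimes_rG$.

\noindent(c) $\epsilon$ is Galois, and $\Fix(B^\infty)$ is Morita equivalent to some separable $C^*$-algebra.

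\noindent Condition (a) implies (b) without the separability assumption.
\pf By Proposition 3.2, (a) implies (b) and (c).

Assume (b). Then $\epsilon$ is Galois by Theorem 2.5. For $R\in\LG(L)$ we have $\cF_BRA\subseteq\cF_B$, and so $ARA\subseteq[\cF_B^*\cF_BRA]\subseteq A$. Hence $\epsilon$ is tame by Proposition 3.3(d).

Assume (c). By Theorem 2.5 there is an equivariant isometry $v:L\to B^\infty$. For $a\in A$, the space $va^*\LG(L)av^*$ lies in the hereditary subalgebra of $\Fix(B^\infty)$ generated by $va^*av^*$. This subalgebra is $\sigma$-unital. By (c), it is therefore the algebra of compact operators on a countably generated Hilbert module over a separable algebra, and so it is separable. Proposition 3.3(d) applies again.\ep

\st{Corollary 3.5} (Ng [20], De Commer--Yamashita [9]) Let $G$ be compact and let $B$ be arbitrary. Then $\Fix(B)$ is the ordinary fixed point algebra, and $\cF_B$ is a Morita equivalence between it and $B\rtimes_rG$ if and only if $\epsilon$ is effective.
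\pf Since $\hat S^c\subseteq\cK(H)$, we have $A\subseteq\cK(L)$. So $\epsilon$ is tame. The projection $p$ onto $\mathbb C\Lambda(1)$ lies in $\hat S^c$, and $\Gamma(x)=\epsilon(x)(1\otimes p)\Gamma(1)$. By Lemma 1.2(a), $\cF_B=[\Gamma(B)^*]$, and hence $\Fix(B)=(\id\otimes\varphi)\epsilon(B)$. If $\cF_B$ is saturated, then $L_\epsilon=[\cF_B^*B]=L$. Now use Propositions 2.2 and 3.2.\ep

\st{Remark 3.6} (a) Ng also allows non-injective coactions and non-reduced quantum groups. He reduces them to the situation of Corollary 3.5 in [20, 2.8--2.13].

\noindent(b) Suppose that a group $G$ acts on $B$, and that the induced action on the primitive ideal space is proper. Meyer [17, Section 9] proved that the action is integrable and satisfies 3.3(b). So separable actions of this kind are tame, and for them $\cF_B$ is saturated exactly when the action is Galois.

\sect{4. An application to closed quantum subgroups}

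Ng applied his theorem to the restriction of a dual coaction to a subgroup of a compact quantum group. We now consider arbitrary subgroups. In this section $G$ and $G_1$ are second countable, and the objects attached to $G_1$ carry the index $1$.

We recall some facts from [18] and [7]. A homomorphism from $G_1$ to $G$ is given by a bicharacter $Z\in M(S_1\otimes\hat S)$, which is the restriction to $G_1$ of the regular representation of $G$. It determines the translation coaction $\rho:S\to M(S\otimes S_1)$, with $(\rho\otimes\id)W=W_{13}Z_{23}$. A coaction $\epsilon$ of $G$ restricts to the coaction $\epsilon_1$ of $G_1$ with $(\epsilon\otimes\id)\epsilon_1=(\id\otimes\rho)\epsilon$.

One calls $G_1$ {\it Woronowicz-closed} if $[(\id\otimes\hat M_*)Z]=S_1$. This is equivalent to $\rho$ being effective [7, 3.6]. One calls $G_1$ {\it Vaes-closed} if $Z=(\id\otimes\gamma)W_1$ for an injective normal unital $*$-homomorphism $\gamma:\hat M_1\to\hat M$. The second property implies the first. The converse is known for classical groups, for their duals, for compact subgroups and for subgroups of discrete quantum groups [7]; see [6] and [13] for further cases. It also holds when the translation action is integrable [12]. The authors of [7] conjecture that it fails in general.

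We say that $Z$ is {\it tempered} if $Z=(\id\otimes\hat\pi)W_1$ for a non-degenerate $*$-homomorphism $\hat\pi:\hat S_1\to M(\hat S)$. Then $\hat\Delta\hat\pi=(\hat\pi\otimes\hat\pi)\hat\Delta_1$. Such a map always exists on the universal version of $\hat S_1$, so $Z$ is tempered whenever $\hat G_1$ is coamenable.

We need two lemmas. In the first, $U$ denotes Vaes's unitary implementation [24] of an action $\alpha:N\to M\bar\otimes N$ on a von Neumann algebra, and $\xi_\phi$ is the vector of a normal state $\phi$ in the standard positive cone. For a group, the lemma expresses the fact that $\sqrt{\omega*\theta}$ is at least as close to its translates as $\sqrt\omega$ is. The proof follows Petz's argument for the monotonicity of quasi-entropies [21].

\st{Lemma 4.1} Let $\omega$ be a faithful normal state on $M$. There are $\nu\in M_*$ and $c>0$ such that, for every action $\alpha$ on $N$ and every faithful normal state $\theta$ on $N$, the state $\phi=(\omega\otimes\theta)\alpha$ satisfies
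\[\langle\xi_\phi,(\nu\otimes\id)(U)\xi_\phi\rangle\ge c.\]
\pf We use the following facts from [24, Section 3 and 4.1]. The dual weight $\tilde\phi$ on $G\ltimes N$ has a GNS map with $\tilde\Lambda((a\otimes1)\alpha(x))=\hat\Lambda(a)\otimes x\xi_\phi$ for $a\in\cN_{\hat\varphi}$ and $x\in N$. These elements span a core for $\tilde\Lambda$. The modular conjugation of $\tilde\phi$ is $\tilde J=U(\hat J\otimes J_N)$. Let $\nabla$ be its modular operator.

Fix a non-zero self-adjoint $a\in\cN_{\hat\varphi}$, and let $\zeta=\tilde\Lambda(a\otimes1)=\hat\Lambda(a)\otimes\xi_\phi$. Then $\nabla^{1/2}\zeta=\tilde J\zeta$. With $\nu=\omega_{\hat\Lambda(a),\hat J\hat\Lambda(a)}$, we get
\[\|\nabla^{1/4}\zeta\|^2=\langle\xi_\phi,(\nu\otimes\id)(U)\xi_\phi\rangle.\]

Use primes for the objects attached to the action $\Delta\otimes\id$ on $N'=M\bar\otimes N$ and the state $\omega\otimes\theta$. The map $\id\otimes\alpha$ embeds $G\ltimes N$ in $G\ltimes N'$. Define an isometry $v$ by $v(\eta\otimes x\xi_\phi)=\eta\otimes\alpha(x)(\xi_\omega\otimes\xi_\theta)$. Then $\tilde\Lambda'((\id\otimes\alpha)z)=v\tilde\Lambda(z)$ on the core, and hence for all $z\in\cN_{\tilde\phi}$. Applying this to $z$ and $z^*$, we see that $\|\nabla'^{1/2}v\xi\|=\|\nabla^{1/2}\xi\|$ for $\xi$ in the domain of $\nabla^{1/2}$. The Heinz--Kato inequality gives
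\[\|\nabla'^{1/4}v\zeta\|\le\|\nabla^{1/4}\zeta\|.\]
Finally, $G\ltimes N'=(G\ltimes M)\bar\otimes N$, and its dual weight is $\tilde\omega\otimes\theta$. So the square of the left side is $c=\|\nabla_{\tilde\omega}^{1/4}(\hat\Lambda(a)\otimes\xi_\omega)\|^2$. This is positive and does not depend on $\alpha$ or $\theta$.\ep

We apply this to $\hat G$, acting on $\hat M_1$ by
\[\alpha(x)=Z_{21}(1\otimes x)Z_{21}^*.\]
This action is the restriction of $\hat\Delta_1$ along the dual homomorphism. The unitary implementation of $\hat\Delta_1$ is $\hat W_1^*=(W_1)_{21}$, and Krajczok [14] has shown that unitary implementations commute with restriction along homomorphisms. Hence the unitary implementation of $\alpha$ is $Z_{21}$.

\st{Lemma 4.2} Let $G_1$ be Woronowicz-closed. If $p\in\hat M_1$ is a projection with $\alpha(p)\ge1\otimes p$, then $p$ is $0$ or $1$.
\pf The inequality says that $Z_{21}^*$ maps $H\otimes pH_1$ into itself. So $pH_1$ is invariant under $[(\id\otimes\hat M_*)Z^*]=S_1$. Hence $p\in M_1'\cap\hat M_1=\mathbb C1$.\ep

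\st{Theorem 4.3} $G_1$ is Vaes-closed if and only if it is Woronowicz-closed and $Z$ is tempered. In particular, the two notions of closedness agree when $\hat G_1$ is coamenable.
\pf Only the ``if'' part needs proof. We call a functional or representation of $\hat S_1$ normal if it extends normally to $\hat M_1$. We show in turn that $\hat\pi$ has a non-zero normal part, that it is normal, and that its extension is injective.

Let $\omega$ be a faithful normal state on $\hat M$, and take $\nu$ and $c$ from Lemma 4.1 applied to $\hat G$. Since $G_1$ is Woronowicz-closed, $s=(\id\otimes\nu)Z$ lies in $S_1$. As $\hat S_1$ acts faithfully on $H_1$, there are faithful normal states $\theta_n$ on $\hat M_1$ that converge to $\omega\hat\pi$ pointwise on $\hat S_1$. On $\hat S_1$ we have $\alpha=(\hat\pi\otimes\id)\hat\Delta_1$. So the states $\phi_n=(\omega\otimes\theta_n)\alpha$ converge pointwise on $\hat S_1$ to the state
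\[\phi=(\omega\otimes\omega)\hat\Delta\hat\pi.\]
Let $\psi$ be a weak$^*$ cluster point of the vector states of the $\xi_{\phi_n}$ on $B(H_1)$, and let $(\sigma,\mathcal H,\Omega)$ be its GNS triple. Then $\psi=\phi$ on $\hat S_1$, and $\psi(s)\ge c$ by Lemma 4.1.

From $W_1^*(1\otimes x)=\Delta_1(x)W_1^*$ and $[(S_1\otimes1)\Delta_1(S_1)]=S_1\otimes S_1$, we get $[\hat S_1S_1]=[S_1\hat S_1]$. So this space is a $C^*$-algebra $C$, and $S_1$ and $\hat S_1$ lie non-degenerately in $M(C)$. The projection $P$ onto $[\sigma(C)\mathcal H]$ commutes with $\sigma(\hat S_1)$. Since $\phi$ is a state, $\Omega\in[\sigma(\hat S_1)\Omega]$, and hence $\sigma(s)\Omega\in P\mathcal H$. As $\psi(s)\ne0$, it follows that $P\Omega\ne0$.

Let $\hat V_1$ be the right regular representation of $\hat G_1$. For $x\in\hat S_1$,
\[\hat W_1^*(1\otimes x)\hat W_1=\hat\Delta_1(x)=\hat V_1(x\otimes1)\hat V_1^*,\]
and both unitaries lie in $M(\cK(H_1)\otimes C)$. Applying the representation of $C$ on $P\mathcal H$ to the second leg, we find that $x\mapsto1\otimes\sigma(x)P$ is unitarily equivalent to $x\mapsto x\otimes P$. So $\sigma(\cdot)P$ is normal, and $\phi$ dominates the non-zero normal functional $\langle P\Omega,\sigma(\cdot)P\Omega\rangle$.

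Let $z_0\in\hat S_1^{**}$ be the central projection with $z_0\hat S_1^{**}\cong\hat M_1$. Let $z\in\hat M$ be its image under the normal extension of $\hat\pi$ to $\hat S_1^{**}$. Then $(\omega\otimes\omega)\hat\Delta(z)=\phi(z_0)>0$, so $z\ne0$. The map $z\hat\pi$ extends to a normal $*$-homomorphism $\gamma$ on $\hat M_1$, and
\[(1\otimes z)\hat\Delta(\hat\pi(x))=(\id\otimes\gamma)\alpha(x)\qquad(x\in\hat S_1).\]
The right side is normal, so evaluation at $z_0$ gives $(1\otimes z)\hat\Delta(z)=1\otimes z$. Lemma 4.2, applied to the identity homomorphism of $G$, shows that $z=1$. Thus $Z=(\id\otimes\gamma)W_1$ and $\hat\Delta\gamma=(\id\otimes\gamma)\alpha$.

Let $p$ be the central support of $\gamma$. Then $(\id\otimes\gamma)\alpha(1-p)=0$, which means that $\alpha(p)\ge1\otimes p$. By Lemma 4.2, $p=1$ and $\gamma$ is injective.\ep

\st{Corollary 4.4} Suppose that $G_1$ is Vaes-closed, or that $\rho$ is effective and $\hat G_1$ is coamenable. Let $\epsilon$ be a separable Galois coaction of $G$ on $B$, for instance $\Delta$ or a dual coaction. Then its restriction $\epsilon_1$ is Galois. Hence $B\rtimes_rG_1$ is Morita equivalent to a generalized fixed point algebra for $G_1$ in $M(B\otimes\cK)$.
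\pf By Theorem 4.3, $G_1$ is Vaes-closed in both cases. By Theorem 2.5, there is a unitary $w:B^\infty\to L^\infty$ with $(\epsilon\otimes\id)w=W_{23}^*w_{13}$. Then
\[(\epsilon\otimes\id\otimes\id)(\epsilon_1\otimes\id)w=Z_{34}^*W_{24}^*w_{14}=(\epsilon\otimes\id\otimes\id)(Z_{23}^*w_{13}),\]
so $(\epsilon_1\otimes\id)w=Z_{23}^*w_{13}$. The faithful normal representations $\gamma$ and $\id$ of $\hat M_1$ have unitarily equivalent infinite multiples. The same is therefore true of $Z$ and $W_1$. Thus $\epsilon_1$ satisfies 2.5(c).\ep

\st{Remark 4.5} (a) Under a regularity assumption on $G$, Vaes [25] constructs a canonical quantum homogeneous space and proves imprimitivity theorems for it. Corollary 4.4 needs no regularity, but it determines the fixed point algebra only up to stabilisation and conjugacy.

\noindent(b) We leave two questions open. We do not know whether temperedness can be dropped from Theorem 4.3, which is the remaining part of the question in [7]. Nor do we know whether every tame, integrable and effective coaction is Galois.

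\par\bigskip\noindent{\bf REFERENCES:}\par\medskip
{\small\parindent=0pt
[1] S. Baaj and G. Skandalis, Unitaires multiplicatifs et dualit\'e pour les produits crois\'es de $C^*$-alg\`ebres, Ann. Sci. \'Ec. Norm. Sup. 26 (1993).

[2] L. G. Brown, Stable isomorphism of hereditary subalgebras of $C^*$-algebras, Pacific J. Math. 71 (1977).

[3] A. Buss, Generalized fixed point algebras for coactions of locally compact quantum groups, arXiv:1211.3266.

[4] A. Buss and R. Meyer, Square-integrable coactions of locally compact quantum groups, arXiv:0805.1488.

[5] A. Connes and M. Takesaki, The flow of weights on factors of type III, T\^ohoku Math. J. 29 (1977).

[6] M. Daws, Categorical aspects of quantum groups: multipliers and intrinsic groups, arXiv:1410.2156.

[7] M. Daws, P. Kasprzak, A. Skalski and P. M. So{\l}tan, Closed quantum subgroups of locally compact quantum groups, Adv. Math. 231 (2012).

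[8] K. De Commer, Galois objects and cocycle twisting for locally compact quantum groups, J. Operator Theory 66 (2011).

[9] K. De Commer and M. Yamashita, A construction of finite index $C^*$-algebra inclusions from free actions of compact quantum groups, Publ. RIMS 49 (2013).

[10] D. A. Ellwood, A new characterisation of principal actions, J. Funct. Anal. 173 (2000).

[11] R. Exel, Morita--Rieffel equivalence and spectral theory for integrable automorphism groups of $C^*$-algebras, J. Funct. Anal. 172 (2000).

[12] P. Kasprzak, F. Khosravi and P. M. So{\l}tan, Integrable actions and quantum subgroups, arXiv:1603.06084.

[13] K. Kitamura, Discrete quantum subgroups of complex semisimple quantum groups, arXiv:2303.14656.

[14] J. Krajczok, Actions of quantum groups: the standard implementation and relatively invariant weights, arXiv:2611.21776.

[15] J. Kustermans and S. Vaes, Locally compact quantum groups in the von Neumann algebraic setting, Math. Scand. 92 (2003).

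[16] J. Kustermans and S. Vaes, Weight theory for $C^*$-algebraic quantum groups, preprint (1999).

[17] R. Meyer, Generalized fixed point algebras and square-integrable group actions, J. Funct. Anal. 186 (2001).

[18] R. Meyer, S. Roy and S. L. Woronowicz, Homomorphisms of quantum groups, M\"unster J. Math. 5 (2012).

[19] J. A. Mingo and W. J. Phillips, Equivariant triviality theorems for Hilbert $C^*$-modules, Proc. Amer. Math. Soc. 91 (1984).

[20] C. K. Ng, Morita equivalences between fixed point algebras and crossed products, Math. Proc. Cambridge Philos. Soc. 125 (1999).

[21] D. Petz, Quasi-entropies for states of a von Neumann algebra, Publ. RIMS 21 (1985).

[22] M. A. Rieffel, Proper actions of groups on $C^*$-algebras, in: Mappings of Operator Algebras, Progr. Math. 84, Birkh\"auser, 1990.

[23] M. A. Rieffel, Integrable and proper actions on $C^*$-algebras, and square-integrable representations of groups, arXiv:math/9809098.

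[24] S. Vaes, The unitary implementation of a locally compact quantum group action, J. Funct. Anal. 180 (2001).

[25] S. Vaes, A new approach to induction and imprimitivity results, J. Funct. Anal. 229 (2005).
\par}
\end{document}
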